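\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dai}{\maltese}
\newcommand{\des}[1]{\mathfrak{#1}}
\newcommand{\beh}[1]{\mathbf{#1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\nf}[1]{(\![#1]\!)}
\newcommand{\view}[1]{\ulcorner #1\urcorner}

\title{Infinite Unions of Behaviours in Ludics: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
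In ludics a type, or behaviour, is a set of designs equal to its bi-orthogonal. Pavaux's internal completeness theorem says that a union of simple regular behaviours with increasing incarnations is again a behaviour. This paper gives a short direct proof, made of a counting argument, one explicit test and compactness. It needs no shuffles and no transfer of regularity to the limit. Only a small part of the regularity hypothesis is used, so the theorem obtained is slightly more general.
\end{abstract}

\section{Introduction}

\subsection{Context and Contributions}

\subparagraph{Context}
Girard's \emph{ludics}~\cite{Girard} starts from untyped programs, the \emph{designs}, and defines types by testing. A type constructor usually ends with a closure by bi-orthogonal, which obscures the contents of the type. An \emph{internal completeness} theorem says that this closure adds nothing.

Baelde, Doumane and Saurin~\cite{BDS} interpreted inductive types in ludics as least fixed points. Pavaux~\cite{Pavaux} showed that, for data types, the fixed point is just the union of its finite approximations. Her main result \cite[Theorem~30]{Pavaux}, from which this is derived, is the following: if $(\beh A_n)_{n\in\mathbb N}$ are simple regular behaviours whose incarnations satisfy $|\beh A_n|\subseteq|\beh A_{n+1}|$, then $\beh A=\bigcup_n\beh A_n$ is a behaviour.

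\subparagraph{Contributions}
\begin{itemize}
\item We give a simpler proof of this result (Theorem~\ref{thm}), for both polarities and any signature. From the literature on ludics we take only two basic facts: orthogonality is invariant under normalisation, and incarnations exist.
\item We replace regularity by a condition on single branches of incarnated designs (Definition~\ref{def-weak}). The clauses of regularity about shuffles and about the incarnation of the orthogonal are not needed.
\end{itemize}

\subparagraph{Related Work}
The only earlier proof we know is in the extended version of~\cite{Pavaux}, Appendix~C.2. It relies on a decomposition of paths into shuffles of anti-shuffles and on a second characterisation of regularity (Appendix~B.1). With these it computes the visitable paths of $\beh A$, $\beh A^\perp$ and $\beh A^{\perp\perp}$, and shows that the last two are regular. It then treats four cases for a design of $|\beh A^{\perp\perp}|$, two of which call for an infinite test.

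We keep three ideas of that proof. The first is that a design must accept every visitable negative action it meets; Lemma~\ref{lem-answer} is an instance. The second is the test that explores a slice breadth-first (Lemma~\ref{lem-all}). The third is to conclude by taking the largest index required by finitely many slices. All three are proved here in the form we need. What is new is Lemma~\ref{lem-finite}, which replaces the whole study of regularity at the limit, and Lemma~\ref{lem-compact}, which replaces the case analysis.

Addresses and slices are due to Girard~\cite{Girard}. Describing interaction by a machine is standard~\cite{Curien}, and so is completing a design with daimons. Faggian~\cite{Faggian} studied which parts of a design one test can explore. Visitable paths and regularity come from Fouqueré and Quatrini~\cite{FQ1,FQ2}.

\subsection{Background}

\subparagraph{Slices: What One Test Can See}
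A design may offer its opponent a choice between several summands. A linear opponent makes each choice at most once, so an interaction stays inside a \emph{slice}, a part of the design in which no choice is left. To put a design $\des d\in\beh A^{\perp\perp}$ into some $\beh A_N$, it is therefore enough to match each relevant slice of $\des d$ with a design of $\beh A_N$.

\subparagraph{Compactness: One Index for All Slices}
We first match each slice separately, with an index that may depend on the slice. The matching design has finitely many maximal slices, so there are only finitely many ways to step out of a given maximal slice. Being contained in that slice is then an open condition, and compactness gives a uniform index.

\subsection{Outline}
Section~\ref{sec-ludics} recalls designs and behaviours. Section~\ref{sec-pos} describes interaction in terms of positions and gives the hypotheses of the theorem. Section~\ref{sec-union} contains the proof. A routine verification about interaction is in the appendix.

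\section{Computational Ludics}\label{sec-ludics}

As in~\cite{Pavaux}, we work in the linear fragment of Terui's calculus~\cite{Terui}.

\subsection{Designs and Interaction}

Fix a set $\mathcal S$ of \textbf{names}, each with a finite arity.

\begin{definition}
Positive \textbf{designs} $\des p$ and negative designs $\des n$, also called \textbf{sums}, are the possibly infinite terms
\[
\des p::=\dai\ \mid\ \Omega\ \mid\ x|\overline a\langle\des n_1,\dots,\des n_k\rangle\ \mid\ \des n_0|\overline a\langle\des n_1,\dots,\des n_k\rangle,
\qquad
\des n::=\textstyle\sum_{a\in\mathcal S}a(\vec x^{\,a}).\des p_a,
\]
up to renaming of bound variables. Here $k$ is the arity of $a$, and $\vec x^{\,a}$ is a list of $k$ distinct variables bound in $\des p_a$. The fourth form is a \textbf{cut}, and it reduces by the rule
\[
\big(\textstyle\sum_a a(\vec x^{\,a}).\des p_a\big)\,|\,\overline b\langle\vec{\des n}\rangle\ \leadsto\ \des p_b[\vec{\des n}/\vec x^{\,b}].
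\]
\end{definition}

Summands equal to $\Omega$ may be omitted, and $\dai^-$ is the sum whose summands are all $\dai$. All designs are \textbf{linear}: in each subterm of the third or fourth form, the $k+1$ components have pairwise disjoint sets of free variables.

Fix a variable $x_0$. A design is \textbf{atomic} if it is positive with no free variable other than $x_0$, or negative with no free variable. Atomic designs $\des p$ and $\des n$ are \textbf{orthogonal}, written $\des p\perp\des n$ or $\des n\perp\des p$, if $\des p[\des n/x_0]$ reduces to $\dai$ in finitely many steps. For a set $E$ of atomic designs of one polarity, $E^\perp$ consists of the designs orthogonal to every member of $E$.

\subsection{Behaviours and Incarnation}

\begin{definition}
A \textbf{behaviour} is a set $\beh B$ of atomic designs of one polarity with $\beh B=\beh B^{\perp\perp}$.
\end{definition}

Write $\des d\sqsubseteq\des d'$ when $\des d'$ results from $\des d$ by replacing some occurrences of $\Omega$ with positive designs. We use two standard facts~\cite{Girard,Terui,BT}.
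\begin{itemize}
\item Every atomic design $\des d$ has a cut-free atomic normal form $\nf{\des d}$, equal to $\des d$ if $\des d$ is cut-free. By associativity, $\des d\perp\des e$ if and only if $\nf{\des d}\perp\nf{\des e}$.
\item For a cut-free design $\des d$ of a behaviour $\beh B$, there is a least $\des d'\sqsubseteq\des d$ in $\beh B$. It is written $|\des d|_{\beh B}$, and the set $|\beh B|$ of these designs is the \textbf{incarnation} of $\beh B$.
\end{itemize}
By the first fact, orthogonality and membership in a behaviour, or in a union of behaviours, depend only on normal forms. So from now on \emph{designs are cut-free and atomic}. Their subterms may of course have other free variables.

\section{Positions and Interactive Properties of Behaviours}\label{sec-pos}

\subsection{Positions and Runs}

In order to compare designs, we name their sums and variables by words, the \textbf{addresses}:
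\begin{itemize}
\item a negative atomic design has address $x_0$;
\item in $x|\overline a\langle\des n_1,\dots,\des n_k\rangle$, the sum $\des n_i$ has address $xai$;
\item the $a$-summand of a sum of address $x$ binds the variables $xa1,\dots,xak$.
\end{itemize}
By linearity no address is used twice along a branch, so this renaming captures no variable. Lists of bound variables can now be left implicit.

A \textbf{proper action} of address $x$ and name $a$ is either positive, $x|\overline a$, or negative, $a_x$. It \textbf{justifies} the actions of opposite polarity whose address is of the form $xai$. The daimon $\dai$ counts as a positive action. For a sequence $s$ of proper actions, $\overline s$ is obtained by reversing all polarities.

\begin{definition}
A \textbf{position} of a design $\des d$ is the sequence $u$ of actions leading from the root to an occurrence of a positive subterm, possibly $\Omega$. The \textbf{head} $\des d(u)$ is $\Omega$, $\dai$ or $x|\overline a$, according to the form of this subterm. The \textbf{support} $\supp(\des d)$ is the set of positions whose head is not $\Omega$.
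\end{definition}

Thus the initial positions are the empty sequence $\epsilon$ if $\des d$ is positive, and all the $a_{x_0}$ if $\des d$ is negative. If $\des d(u)=\kappa^+$ is proper, then $u$ is the \textbf{parent} of the positions $u\kappa^+\kappa^-$, for all $\kappa^-$ justified by $\kappa^+$.

\begin{definition}
Two positions are \textbf{rivals} if they have the form $s\,a_x$ and $s\,b_x$ with $a\neq b$. A set of positions is \textbf{consistent} if it is closed under parents and contains no two rivals.
\end{definition}

Rivals are different summands of one sum. In particular, a rival of a position of $\des d$ is a position of $\des d$. By Zorn's lemma, a consistent subset of any set of positions extends to a maximal one.

Two designs \textbf{agree} on a set $U$ if each $u\in U$ is a position of both, with the same head. If $U$ is a consistent set of positions of $\des d$, we write $\des d^U$ for the design obtained from $\des d$ by putting $\dai$ at all minimal positions outside $U$.

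\begin{definition}
The \textbf{run} of two designs of opposite polarities reads positions, with their heads, alternately in each. It starts at the position $\epsilon$ of the positive design, and it stops if it reads $\Omega$ or $\dai$. After a head $x|\overline a$, it reads the $a$-summand of the available sum of address $x$. The \textbf{available} sums are the negative design itself and the arguments of the subterms already read.
\end{definition}

A run is reduction with the substitutions delayed. Its familiar properties are checked in Appendix~\ref{app}.

\begin{proposition}\label{prop-run}
The run of $\des d$ against $\des e$ is well defined, and it ends on $\dai$ if and only if $\des d\perp\des e$. Moreover:
\begin{itemize}
\item \emph{(Linearity)} The positions read in $\des d$ are distinct, and every initial segment of their list is consistent.
\item \emph{(Determinism)} Each position read is determined by the heads read before it. So the runs of $\des d$ and $\des d'$ against $\des e$ coincide until, if ever, both read a position where $\des d$ and $\des d'$ have different heads.
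\item \emph{(Monotonicity)} If $\des d\perp\des e$, and $\des d\sqsubseteq\des d'$ or $\des d'=\des d^U$, then $\des d'\perp\des e$. So every behaviour containing $\des d$ contains $\des d'$.
\end{itemize}
\end{proposition}

\subsection{Simplicity and Regularity}

A \textbf{slice} of $\des f$ is a design $\des c\sqsubseteq\des f$ in which every sum has at most one summand other than $\Omega$. Taking supports identifies the slices of $\des f$, ordered by $\sqsubseteq$, with the consistent subsets of $\supp(\des f)$, ordered by inclusion.

\begin{definition}[\cite{Pavaux}]
A behaviour $\beh B$ is \textbf{simple} if every $\des f\in|\beh B|$ satisfies:
\begin{itemize}
\item[(S1)] $\des f$ has finitely many maximal slices;
\item[(S2)] if $u\neq\epsilon$ and $\des f(u)$ is proper, then the last action of $u$ justifies $\des f(u)$.
\end{itemize}
\end{definition}

The \textbf{views of} $\des d$ are $\epsilon$ and the prefixes of the sequences $u\,\des d(u)$ for $u\in\supp(\des d)$. Condition (S2) says that, in a view of $\des f$, each proper action after the first is justified by its predecessor.

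\begin{definition}\label{def-weak}
A behaviour $\beh B$ is \textbf{weakly regular} if, for all $\des f\in|\beh B|$ and $u\in\supp(\des f)$, the sequence $\overline u$ is a view of some design of $\beh B^\perp$.
\end{definition}

The notions in this paragraph serve only to compare this hypothesis with that of~\cite{Pavaux}. The view $\view s$ of an alternating sequence $s$ is the subsequence found by reading $s$ backwards, jumping from each negative action to its justifier, and stopping if there is none. The dual $\widetilde s$ is $\overline t$ if $s=t\dai$, and $\overline s\dai$ otherwise. A \emph{path} is a finite positive-ended alternating sequence, with distinct addresses and $\dai$ at most in last place, that satisfies visibility: in it and in its dual, each justified positive action has its justifier in the view of what precedes. It is a path \emph{of} $\des d$ if the views of its prefixes are views of $\des d$. A \textbf{regular} behaviour $\beh B$ is one that satisfies three conditions. The first is that every path $s$ of a design of $|\beh B|$ is visitable, that is, $\widetilde s$ is a path of a design of $\beh B^\perp$. The other two, which we never use, ask the same of $\beh B^\perp$ and require closure of the visitable paths under shuffle.

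\begin{proposition}\label{prop-weak}
A simple regular behaviour $\beh B$ is weakly regular.
\end{proposition}

\begin{proof}
Let $\des f\in|\beh B|$, $u\in\supp(\des f)$ and $s=u\,\des f(u)$. By (S2), in both $s$ and $\widetilde s$ each proper action after the first is justified by its predecessor. So their prefixes are their own views, and $s$ is a path of $\des f$. By regularity $\widetilde s$ is a path of some $\des e\in\beh B^\perp$. Its prefix $\overline u=\view{\overline u}$ is then a view of $\des e$.
\end{proof}

\section{Internal Completeness for Infinite Union}\label{sec-union}

Let $(\beh A_n)_{n\in\mathbb N}$ be simple, weakly regular behaviours of the same polarity, with $|\beh A_n|\subseteq|\beh A_{n+1}|$ for all $n$. By Proposition~\ref{prop-weak}, this covers the hypotheses of \cite[Theorem~30]{Pavaux}.

\begin{theorem}\label{thm}
The union $\beh A=\bigcup_{n}\beh A_n$ is a behaviour.
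\end{theorem}

By monotonicity the $\beh A_n$ increase. Hence the $\beh A_n^\perp$ decrease, and their intersection is $\beh A^\perp$. Fix $\des d\in\beh A^{\perp\perp}$; we have to show that $\des d\in\beh A$. Put
\[
I=\bigcup_n|\beh A_n|,\qquad
Q=\bigcup_{\des f\in I}\supp(\des f),\qquad
D=\{u\in Q\mid u\text{ is a position of }\des d\text{ and }\des d(u)\neq\dai\}.
\]
We say that $U\subseteq D$ is \textbf{realised} if some design of $I$ agrees with $\des d$ on $U$.

\subsection{Consistent Sets Are Realised}

The first lemma is the only place where weak regularity is used.

\begin{lemma}\label{lem-answer}
If $u\in Q$ is a position of $\des f\in I$, then $\des f(u)\neq\Omega$.
\end{lemma}

\begin{proof}
Choose $\des g\in I$ with $u\in\supp(\des g)$, and $n$ with $\des f,\des g\in|\beh A_n|$. Some $\des e\in\beh A_n^\perp$ has the view $\overline u$. By (S2) for $\des g$, each action of $u$ justifies the next. So the run of $\des f$ against $\des e$ follows $u$ and $\overline u$, and reads the position $u$ of $\des f$. Since $\des f\perp\des e$, the head there is not $\Omega$.
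\end{proof}

\begin{lemma}\label{lem-finite}
Every finite consistent set $U\subseteq D$ is realised.
\end{lemma}

\begin{proof}
Let $\des c=\des d^U$, which is in $\beh A^{\perp\perp}$ by monotonicity. If $\des e\not\perp\des c$, their run reads in $\des c$ only positions of $U$, each at most once, so its length is bounded independently of $\des e$. Each head it reads is $\Omega$, or $\des c(u)$ for some $u\in U$, or the opposite of the last action of some $u\in U$. By determinism there are only finitely many such runs.

For $\des e\not\perp\des c$, let $\des e^*=\des e^R$, where $R$ is the set of positions read in $\des e$. The design $\des e^*$ depends only on the run, and has that same run against $\des c$. So the designs $\des e^*$ form a finite set disjoint from $\beh A^\perp$, hence disjoint from some $\beh A_n^\perp$. But $\des e\in\beh A_n^\perp$ would imply $\des e^*\in\beh A_n^\perp$ by monotonicity. Thus every design of $\beh A_n^\perp$ is orthogonal to $\des c$, that is, $\des c\in\beh A_n$.

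Let $\des f=|\des c|_{\beh A_n}\in I$. Since $\des f\sqsubseteq\des c$, a shortest $u\in U$ at which they fail to agree would be a position of $\des f$ with head $\Omega$. Lemma~\ref{lem-answer} excludes this, so $\des f$ realises $U$.
\end{proof}

\begin{lemma}\label{lem-all}
Every consistent set $U\subseteq D$ is realised.
\end{lemma}

\begin{proof}
We may assume $U$ infinite. It has finitely many members of each length, because arities are finite and it contains no two rivals. List it as $u_0,u_1,\dots$ by nondecreasing length. Each set $\{u_0,\dots,u_i\}$ is realised by Lemma~\ref{lem-finite}. So, by Lemma~\ref{lem-answer} and the definition of $D$, the head $\des d(u_i)$ is a proper action $y_i|\overline{b_i}$. If $u_i\neq\epsilon$, let $z_i$ and $a_i$ be the address and name of the last action of $u_i$. By (S2), this action justifies $y_i|\overline{b_i}$.

We build a test that asks for $u_0,u_1,\dots$ in turn, and converges on any unexpected answer. Define corecursively
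\[
\des m_i=b_i.\des p_{i+1}+\sum_{b\neq b_i}b.\dai,
\qquad
\des p_i=z_i|\overline{a_i}\langle\dai^-,\dots,\des m_i,\dots,\dai^-\rangle\quad(u_i\neq\epsilon),
\]
where $\des m_i$ is the argument of address $y_i$. Let $\des e=\des m_0$ if $\des d$ is positive, and $\des e=\des p_0$ if $\des d$ is negative.

The term $\des e$ is atomic. Indeed, if $u_i$ has a parent $u_h$, then $h<i$ and $z_i$ is bound by the $b_h$-summand of $\des m_h$; if $u_i\neq\epsilon$ has no parent, then $\des d$ is negative and $z_i=x_0$. It is linear because the $z_i$ are distinct. To see this, note that each action of $u_i\in Q$ justifies the next, so the word $z_i$ determines all of $u_i$ except its last name. Hence $z_i=z_j$ would make $u_i$ and $u_j$ equal or rivals.

The run of $\des d$ against $\des e$ reads $u_0,u_1,\dots$ for ever. So $\des e\notin\beh A^\perp$, and there is $\des f\in\beh A$ with $\des f\not\perp\des e$. By monotonicity we may replace $\des f$ by an incarnation and assume $\des f\in I$.

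Suppose that $\des f$ first fails to agree with $\des d$ at $u_i$. Then its run against $\des e$ reads $u_i$, and $\des f(u_i)\neq\Omega$ by Lemma~\ref{lem-answer}. If $\des f(u_i)$ is proper, then by (S2) it selects a summand of an argument of $\des p_i$ (of $\des m_0$, if $u_i=\epsilon$). This summand is $\dai$, since $\des f(u_i)\neq y_i|\overline{b_i}$. Otherwise $\des f(u_i)$ is itself $\dai$. In both cases $\des f\perp\des e$, a contradiction. So $\des f$ realises $U$.
\end{proof}

\subsection{From Slices to Designs}

\begin{lemma}\label{lem-compact}
There are finitely many consistent sets $M_1,\dots,M_k\subseteq D$ such that every consistent subset of $D$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $M$ be a maximal consistent subset of $D$, and let $F_M$ be the set of those $v\in D$ that have a rival $\hat v\in M$. We claim that $F_M$ is finite. Take $\des f\in I$ realising $M$, by Lemma~\ref{lem-all}. Then $M\cup F_M\subseteq\supp(\des f)$ by Lemma~\ref{lem-answer}. For $v\in F_M$, remove from $M$ the position $\hat v$ and its descendants, and add $v$. This gives a slice $M_v$ of $\des f$. If $v\neq w$ are in $F_M$ and $v$ is no longer than $w$, then $M_w$ contains a rival of $v$: namely $w$ if $\hat v=\hat w$, and $\hat v$ otherwise. So the $M_v$ extend to pairwise distinct maximal slices of $\des f$, and (S1) proves the claim.

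The consistent subsets of $D$ form a closed subset $K$ of the product space $\{0,1\}^D$, because a failure of consistency is witnessed by two positions. Thus $K$ is compact, by Tychonoff's theorem. For $T\in K$ and $M$ maximal,
\[
T\subseteq M\iff T\cup M\text{ is consistent}\iff T\cap F_M=\emptyset .
\]
As $F_M$ is finite, $\{T\in K\mid T\subseteq M\}$ is open in $K$. These sets cover $K$, so finitely many of them do.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm})]
Take $M_1,\dots,M_k$ from Lemma~\ref{lem-compact}, and designs $\des f_1,\dots,\des f_k\in I$ realising them from Lemma~\ref{lem-all}. Choose $N$ such that all the $\des f_j$ are in $\beh A_N$. Let $\des e\in\beh A_N^\perp$; we show that $\des d\perp\des e$.

List the positions read in $\des d$ by its run against $\des e$, and let $T$ be the longest initial segment, finite or infinite, contained in $D$. By linearity $T$ is consistent, so some $\des f_j$ agrees with $\des d$ on $T$. We have $\des f_j\perp\des e$, and we compare the two runs by determinism.
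\begin{itemize}
\item If $T$ is the whole list, the runs coincide, so $\des d\perp\des e$.
\item Otherwise the first position $u\notin D$ of the list is also read in $\des f_j$. Then $\des f_j(u)\neq\Omega$, so $u\in Q$. Since $u\notin D$, this forces $\des d(u)=\dai$, and again $\des d\perp\des e$.
\end{itemize}
Therefore $\des d\in\beh A_N^{\perp\perp}=\beh A_N\subseteq\beh A$.
\end{proof}

\subsection{Example and Discussion}

The proof in~\cite{Pavaux} rules out infinitely many maximal slices by considering two situations: a sum with infinitely many summands other than $\Omega$, or an infinite branch through infinitely many sums with at least two such summands. For an arbitrary design there is a third possibility.

\begin{example}
Let $a,b,c,c'$ have arities $1,2,0,0$, and define corecursively
\[
\des n=a(x).\,x|\overline b\big\langle\,\des n,\ c().\dai+c'().\dai\,\big\rangle .
\]
This design satisfies (S2) and has infinitely many maximal slices. Yet each sum has at most two summands other than $\Omega$, and the only infinite branch meets no choice, since the choices hang off it. Lemma~\ref{lem-compact} deals with all three situations at once, because it counts the choices along a whole slice.
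\end{example}

\begin{remark}
The only property of $\mathbb N$ we used is that every finite set of indices has an upper bound. So Theorem~\ref{thm} holds, with the same proof, for every nonempty family of simple, weakly regular behaviours of one polarity whose incarnations are directed under inclusion.
\end{remark}

\section{Conclusion}

Internal completeness for infinite unions can be proved without knowing the visitable paths of the limit or its regularity. Each hypothesis has one role. Weak regularity obliges the incarnated designs to answer at the positions they share. Condition (S2) lets one test explore a whole slice. Condition (S1), through compactness, gives one index for all slices.

\subparagraph{Further Work}
Pavaux also shows that the union is regular, and points out that stability of regularity under more general fixed points would cover all of $\mu$MALL. We have not addressed these questions. Without (S2), a slice need not be explorable by one test, so an extension of our method would need a replacement for Lemma~\ref{lem-all}.

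\appendix

\section{Proof of Proposition~\ref{prop-run}}\label{app}

A state of the run consists of the subterm being read and a \emph{store}, which holds under their addresses the available sums not yet used. We maintain three invariants:
\begin{enumerate}
\item the current subterm and the stored sums have pairwise disjoint sets of free variables;
\item each of these variables is the address of a stored sum of the other design;
\item no address has entered the store twice.
\end{enumerate}
They hold initially, when the store holds the negative design under $x_0$. Suppose the current subterm is $x|\overline a\langle\des n_1,\dots,\des n_k\rangle$. By (2) and (3) there is exactly one available sum $\des m$ of address $x$, and it is in the store. By (1) and linearity of designs, $x$ occurs free nowhere else. The step removes $\des m$, stores each $\des n_i$ under $xai$, and moves to the $a$-summand of $\des m$. The addresses $xai$ are new, since only the removal of $x$ creates them. The free variables of the summand lie in $\fv(\des m)\cup\{xa1,\dots,xak\}$. So the invariants are preserved.

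The free variables of a stored sum are addresses stored before it. We may therefore substitute the stored sums for their addresses in the current subterm, latest first, and obtain a closed term. This turns the initial state into $\des p[\des n/x_0]$, where $\des p$ and $\des n$ are the two designs, and each step into one reduction step. Hence the run ends on $\dai$ exactly when the designs are orthogonal.

(Linearity) Each address is used at most once, so the positions read are distinct and no two are rivals. A non-initial position is read only after its sum has been stored, thus after its parent.

(Determinism) Record each stored sum by the sequence of actions leading to it. At a position $u$ with head $\kappa^+=x|\overline a$, the run records $u\kappa^+$ under each $xai$, and moves to $s\,a_x$, where $s$ is recorded under $x$. It inspects nothing but the head.

(Monotonicity) The run of $\des d$ against $\des e$ ends on $\dai$, so it reads no $\Omega$. The run of $\des d'$ either coincides with it or reaches a position $u$ with $\des d'(u)\neq\des d(u)$ and $\des d(u)\neq\Omega$. The latter is impossible if $\des d\sqsubseteq\des d'$, and gives $\des d'(u)=\dai$ if $\des d'=\des d^U$. \qed

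\end{document}
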